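\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Short proofs in the Ercolani--Sinha theory]
{Short proofs in the Ercolani--Sinha theory of monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main results of Braden and Enolski on
the Ercolani--Sinha construction of $SU(2)$ monopoles. Their theta
function formula for the gauge-transformed Nahm data is obtained, for
every charge, with no auxiliary divisor and no inversion problem. Their
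solution of the transcendental constraints on charge 3 curves follows
from linear algebra and, for the symmetric curves, from Abel's theorem
applied to two real intervals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $SU(2)$ BPS monopole is a finite energy solution of the Bogomolny
equation $B_i=D_i\Phi$ on $\mathbb{R}^3$. Hitchin \cite{hitchin83}
proved that a monopole of charge $n$ is equivalent both to a solution
of Nahm's equations and to a spectral curve $\CC\subset T\PP^1$ obeying
certain constraints. Ercolani and Sinha \cite{es89} expressed a gauge
transform $Q_0(z)$ of one of the Nahm matrices through a Baker--Akhiezer
function on $\CC$, and turned one of Hitchin's constraints into
conditions on periods. Houghton, Manton and Rom\~ao \cite{hmr00}
restated these conditions in terms of a single $1$-cycle.

Braden and Enolski \cite{be06} made this construction effective by two
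results. The first \cite[Theorem 3.2]{be06} is a formula for $Q_0(z)$
involving only quantities intrinsic to the curve. The second
\cite[Propositions 6.1 and 7.1]{be06} solves the Ercolani--Sinha
constraints for the curves
\begin{equation}\label{trig}
\eta^3+\chi\prod_{i=1}^6(\zeta-\lambda_i)=0,
\end{equation}
and lists the solutions, by pairs of coprime integers, in the symmetric
family
\begin{equation}\label{sym}
\eta^3+\chi(\zeta^6+b\zeta^3-1)=0,\qquad b,\chi\in\mathbb{R}.
\end{equation}
Either could be called the main theorem of that paper, and we shall
prove both.

The original proof of the first result starts from a Baker--Akhiezer
function with $g+n-1$ auxiliary poles, where $g$ is the genus. These
poles must then be placed so that $Q_0(0)$ is symmetric. That this can
be done is an extension of the Jacobi inversion theorem, which was
stated in \cite{be06} and proved separately by Braden and Fedorov
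\cite{bf08}. We treat the eigenvector of the Lax matrix as a
half-differential, so that there are no poles to place, and we fix its
normalization by Liouville's theorem. The use of half-differentials and
the Szeg\H{o} kernel for Lax matrices is not new: the closest work is
that of Bertola and Gekhtman \cite{bg07}, and see also
\cite{bks23,dub18}. The link between symmetric matrices and theta
characteristics is classical \cite{beau00}. Our argument specializes
these ideas to monopoles and needs none of the general theory. To find
the order of the poles of $Q_0$ we use the familiar decomposition by
spin at a Nahm pole, as in \cite[\S2.3]{mw13}.

The original proof of the second result passes through the period
matrix of (\ref{trig}). For (\ref{sym}) it then evaluates periods in an
explicit homology basis and solves for eight integers. Later work
\cite{be10,bra11,bde11} showed that the constraints descend to the
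quotient by a rotation of order three, and used homology bases adapted
to that covering. We borrow the use of this rotation. The new step is
to write down a chain with the required integrals and let Abel's
theorem supply the cycle. No homology basis or quotient curve is then
needed.

The paper is arranged as follows. Section 2 fixes notation and states
the two results on monopoles that we quote. Section 3 proves the
formula for $Q_0$. Section 4 treats the curves (\ref{trig}) and section
5 the curves (\ref{sym}). The standard facts on theta functions that we
use are in the Appendix.

\part{Arbitrary Charge}

\section{Monopoles}

\subsection{Nahm Data}
Nahm data of charge $n\ge2$ are anti-hermitian $n\times n$ matrices
$T_1,T_2,T_3$, regular for $z\in(-1,1)$, such that
\begin{equation}\label{nahm}
T_i'=\frac12\sum_{j,k}\epsilon_{ijk}[T_j,T_k],\qquad T_i(z)=T_i(-z)^T.
\end{equation}
They have simple poles at $z=\pm1$, where the residues define the
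irreducible $n$-dimensional representation of $su(2)$. With
\[
A=A_{-1}+A_0\zeta+A_1\zeta^2=(T_1+iT_2)-2iT_3\,\zeta+(T_1-iT_2)\zeta^2
\]
the differential equation becomes $A'=[A,\frac12A_0+A_1\zeta]$. The
spectral curve $\CC$ is $\det(\eta-A)=0$.

As in \cite{be06}, we take $\CC$ to be smooth, so that it is
irreducible of genus $g=(n-1)^2$, and to have $n$ distinct points
$\infty_1,\dots,\infty_n$ over $\zeta=\infty$. At $\infty_l$ we use the
coordinate $t=1/\zeta$ and write
\[
\eta/\zeta^2=\rho_l+\mu_l\,t+O(t^2).
\]
The $\rho_l$ are the eigenvalues of $A_1$, and are distinct.

\subsection{Hitchin Data}
A section of the line bundle $L^s$ is a pair of functions, $f_0$ on
$\zeta\ne\infty$ and $f_1$ on $\zeta\ne0$, with
$f_0=e^{-s\eta/\zeta}f_1$. We put $L^s(m)=L^s\otimes\mathcal{O}(m)$,
where $\mathcal{O}(1)$ has divisor $\sum_l\infty_l$. By adjunction
$K_\CC=\mathcal{O}(2n-4)$. We need the following part of the
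correspondence between Nahm data and curves \cite{hitchin83}, which is
also the starting point of \cite{es89,be06}.

\begin{theorem}[Hitchin, 1983]\label{hitchin}
The bundle $L^2$ is trivial on $\CC$, and $H^0(\CC,L^s(n-2))=0$ for
$0<s<2$. There is a basis $\psi=(\psi_1,\dots,\psi_n)^T$ of
$H^0(\CC,L(n-1))$ such that $A\psi=\eta\psi$ at $z=0$.
\end{theorem}

Hitchin takes the opposite sign for $\eta$. This exchanges $L$ and
$L^{-1}$, which are isomorphic on $\CC$, and so does not affect the
statement.

\subsection{The Ercolani--Sinha construction}
The matrix $A_1(0)$ is symmetric with distinct eigenvalues. Hence there
is a complex orthogonal matrix $O$, unique up to the signs of its
columns, with $O^{-1}A_1(0)O=\diag(\rho_1,\dots,\rho_n)$. Define
\[
C'=\tfrac12A_0C,\quad C(0)=O,\qquad
Q=C^{-1}AC=Q_{-1}+Q_0\zeta+Q_1\zeta^2.
\]
Then $Q$ is symmetric at $z=0$, and
\begin{equation}\label{lax}
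Q'=[Q,Q_0+Q_1\zeta].
\end{equation}
The coefficient of $\zeta^2$ shows that
$Q_1=\diag(\rho_1,\dots,\rho_n)$ for all $z$. The problem is to find
$Q_0(z)$.

Choose a canonical homology basis $\mathfrak a_k,\mathfrak b_k$, with
period matrix $\tau$, period lattice $\Lambda$, Abel map $\bs\phi$
based at $P_0$, and vector of Riemann constants $\bs K$. Let
$\gamma_\infty$ be the differential with zero $\mathfrak a$-periods
whose only singularities are $(\rho_l/t^2+O(1))\,dt$ at the points
$\infty_l$. Set
\[
U_k=\frac1{2\pi i}\oint_{\mathfrak b_k}\gamma_\infty,\qquad
\nu_l=\lim_{P\to\infty_l}\Big(\int_{P_0}^P\gamma_\infty+\frac\eta\zeta\Big),
\qquad
\widetilde{\bs K}=\bs K+(n-2)\sum_l\bs\phi(\infty_l).
\]
One path from $P_0$ to each $\infty_l$ is fixed throughout.

We say that a multivalued section of a line bundle has \emph{type}
$\bs w\in\mathbb{C}^g$ if it is unchanged around $\mathfrak a_k$ and is
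multiplied by $e^{-2\pi iw_k}$ around $\mathfrak b_k$. The function
$\int\gamma_\infty+\eta/\zeta$ is holomorphic at each $\infty_l$. So
multiplication by $\exp(z\int\gamma_\infty)$ identifies functions of
type $z\bs U$ with sections $f_0$ of $L^z$, and by (T1) of the Appendix
\begin{equation}\label{classL}
\bs\phi(L^z)\equiv-z\bs U\pmod\Lambda,\qquad z\in\mathbb{C}.
\end{equation}
In particular $L^2$ is trivial exactly when $2\bs U\in\Lambda$. These
are the Ercolani--Sinha constraints. In Part 2 we use them in the
following form \cite{hmr00}.

\begin{lemma}[Houghton, Manton and Rom\~ao, 2000]\label{hmr}
Let $\mathcal P=\eta^n+a_1(\zeta)\eta^{n-1}+\dots+a_n(\zeta)$, with
$\deg a_r\le2r$, define a smooth curve in $T\PP^1$. Then $L^2$ is
trivial on this curve if and only if there is an integral $1$-cycle
$\mathfrak c$ such that
\[
\oint_{\mathfrak c}
\frac{\beta_0\eta^{n-2}+\beta_1(\zeta)\eta^{n-3}+\dots+\beta_{n-2}(\zeta)}
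{\partial\mathcal P/\partial\eta}\,d\zeta=-2\beta_0
\]
for all polynomials $\beta_r$ of degree at most $2r$.
\end{lemma}

For a monopole $\mathfrak c$ must also be primitive in
$H_1(\CC,\mathbb{Z})$, and in \cite{be06} this is counted among the
constraints.

\section{The matrix $Q_0(z)$}

\begin{theorem}[Braden and Enolski, 2006]\label{main}
The vector $\bs e=\bs U-\widetilde{\bs K}
=\frac12\tilde{\bs p}+\frac12\tau\tilde{\bs q}$ is a non-singular even
theta characteristic. Write
$\bs\phi_{jl}=\bs\phi(\infty_l)-\bs\phi(\infty_j)$, and let
$\mathcal E$ be the prime form in the coordinates $t$. Then for
$j\ne l$
\begin{equation}\label{q0}
Q_0(z)_{jl}=\epsilon_j\epsilon_l\,
\frac{\rho_j-\rho_l}{\mathcal E(\infty_j,\infty_l)}\,
e^{i\pi\tilde{\bs q}\cdot\bs\phi_{jl}}\,
\frac{\theta(\bs\phi_{jl}+[z+1]\bs U-\widetilde{\bs K})}
{\theta([z+1]\bs U-\widetilde{\bs K})}\,e^{z(\nu_l-\nu_j)},
\end{equation}
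while $Q_0(z)_{ll}=\mu_l$. The signs $\epsilon_j=\pm1$ depend on $O$,
and every choice of them occurs. The matrix $Q_0(z)$ has poles of first
order at $z=\pm1$.
\end{theorem}

The sign $\epsilon_{jl}$ of \cite{be06} is our $\epsilon_j\epsilon_l$.
The diagonal entries $\mu_l$ vanish for the curves (\ref{sym}). The
last assertion concerns the matrix as a whole, and does not say that
each entry is singular. We prove the formula first and then examine the
poles.

\subsection{The theta function formula}
Put $N=L(n-2)$, a line bundle of degree $g-1$. We have
$2\bs U\in\Lambda$, and also
$2\widetilde{\bs K}\equiv2\bs K+\bs\phi(K_\CC)\equiv0$. So $\bs e$ is a
half-period, and (\ref{classL}) gives
$\bs\phi(N)+\bs K\equiv\widetilde{\bs K}-\bs U\equiv\bs e$. Thus $N$ is
the bundle of half-differentials with characteristic $\bs e$. By
Theorem \ref{hitchin} and (T2),
\begin{equation}\label{vanish}
H^0(\CC,N\otimes L^z)=0\quad\text{and}\quad
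\theta[\bs e](z\bs U)\ne0\qquad(-1<z<1).
\end{equation}
Taking $z=0$ shows that $\bs e$ is even and non-singular.

\subsubsection*{The eigenvector at $z=0$}
Replace the basis $\psi$ of Theorem \ref{hitchin} by $O^{-1}\psi$, so
that $Q\psi=\eta\psi$ at $z=0$. We regard its components as sections of
$N$ with at most simple poles at the $\infty_l$. The coefficient of
$1/t$ at $\infty_l$ is annihilated by $Q_1-\rho_l$. Therefore
\[
\psi=\big(d_l\mathbf 1_l/t+O(1)\big)\sqrt{dt}\quad\text{at }\infty_l,
\]
where $\mathbf 1_l$ is the $l$-th coordinate vector. No $d_l$ is zero,
for otherwise $\psi_l$ would be a non-zero holomorphic section of $N$.

The entries of $\psi\psi^T$ are differentials on $\CC$. Summing over
the sheets, define
\[
B(\zeta)=\sum_{P\text{ over }\zeta}\frac{\psi(P)\psi(P)^T}{d\zeta}.
\]
The trace of a holomorphic differential is holomorphic, so $B$ is
entire. Since $d\zeta=-dt/t^2$, it tends to
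$-\diag(d_1^2,\dots,d_n^2)$ at infinity, and by Liouville's theorem it
equals this constant. Now $Q|_{z=0}$, $B$ and their product
$\sum\eta\,\psi\psi^T/d\zeta$ are all symmetric, so $B$ commutes with
$Q|_{z=0}$. If $B$ were not scalar, its eigenspaces would split
$Q|_{z=0}$ into blocks and $\CC$ would be reducible. Hence the $d_l^2$
are all equal, and we may scale $\psi$ so that $d_l=\epsilon_l=\pm1$.
Changing the sign of the $l$-th column of $O$ changes the sign of
$\epsilon_l$.

\subsubsection*{The eigenvector for all $z$}
Let $\Psi(z,P)$ solve
\[
\Psi'=-(Q_0+Q_1\zeta)\Psi,\qquad\Psi(0,P)=\psi(P).
\]
Its components are sections of $N$, holomorphic where $\zeta\ne\infty$.
By (\ref{lax}) the vector $(Q-\eta)\Psi$ solves the same linear
equation. It vanishes at $z=0$, so $Q\Psi=\eta\Psi$ for all $z$. It
follows that $X=e^{z\eta/\zeta}\Psi$ satisfies
\[
X'=(Q/\zeta-Q_0-Q_1\zeta)X=t\,Q_{-1}X.
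\]
The fundamental solution of this equation is holomorphic in $t$ and
equals the identity at $t=0$. Hence $X$ has the same polar parts as
$\psi$:
\begin{equation}\label{X}
X=\big(\epsilon_l\mathbf 1_l/t+X^{(l)}(z)+O(t)\big)\sqrt{dt}
\quad\text{at }\infty_l.
\end{equation}
We claim that, with $S$ the Szeg\H{o} kernel (\ref{szego}),
\begin{equation}\label{Psi}
\Psi_j(z,P)=\epsilon_j\,
\frac{S_{z\bs U}(P,\infty_j)}{\sqrt{dt(\infty_j)}}\,
\exp\Big(z\int_{P_0}^P\gamma_\infty-z\nu_j\Big).
\end{equation}
Indeed, by (\ref{X}) and (T3) both sides are meromorphic sections of
$N\otimes L^z$ whose only pole is at $\infty_j$, with polar part
$\epsilon_j\sqrt{dt}/t$. Their difference is zero by (\ref{vanish}).

\subsubsection*{Reading off $Q_0$}
Insert (\ref{X}) into
$(Q_1+tQ_0+t^2Q_{-1})X=(\rho_l+\mu_lt+\cdots)X$. The constant term is
\[
\epsilon_l\,(Q_0-\mu_l)\mathbf 1_l=(\rho_l-Q_1)X^{(l)}.
\]
The $l$-th component gives $(Q_0)_{ll}=\mu_l$. For $j\ne l$ we take
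$X^{(l)}_j$ from (\ref{Psi}) and find
\[
(Q_0)_{jl}=\epsilon_j\epsilon_l\,
\frac{\rho_l-\rho_j}{\mathcal E(\infty_l,\infty_j)}\,
\frac{\theta[\bs e](\bs\phi_{jl}+z\bs U)}{\theta[\bs e](z\bs U)}\,
e^{z(\nu_l-\nu_j)}.
\]
This is (\ref{q0}), by (\ref{char}) and the antisymmetry of
$\mathcal E$.

\subsection{The poles at $z=\pm1$}
Let $s=z\mp1$, and expand the triple $T=(T_1,T_2,T_3)$ as
$R/s+\sum_{k\ge0}T^{(k)}s^k$. For triples of matrices write
$(Y\times Z)_a=\frac12\sum\epsilon_{abc}[Y_b,Z_c]$. Nahm's equation
gives $R\times R=-R$ and
\begin{equation}\label{rec}
(k-\mathcal D)\,T^{(k)}=\sum_{k'+k''=k-1}T^{(k')}\times T^{(k'')},
\qquad\mathcal DY=2R\times Y.
\end{equation}
The operators $J_a=-i\ad R_a$ satisfy $[J_1,J_2]=iJ_3$ and its cyclic
permutations. They decompose the $n\times n$ matrices as
$V_0\oplus\dots\oplus V_{n-1}$, with $V_j$ of spin $j$. Moreover
$\mathcal D=\sum_bJ_b\otimes\Sigma_b$, where
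$(\Sigma_b)_{ac}=i\epsilon_{abc}$ are the spin one matrices. On the
part of $V_j\otimes\mathbb{C}^3$ of total spin $j'$ it is therefore the
scalar $\frac12[j'(j'+1)-j(j+1)-2]$. For $j'=j+1,\,j,\,j-1$ this equals
$j,\,-1,\,-j-1$. So $k-\mathcal D$ is invertible on
$V_j\otimes\mathbb{C}^3$ whenever $j>k\ge0$.

It follows by induction that $T^{(k)}$ contains only spins $j\le k$,
since the right-hand side of (\ref{rec}) then contains only spins
$j\le k-1$. Put $h=-iR_3$, the residue of $\frac12A_0$. The eigenvalues
of $\ad h=J_3$ on $V_j$ are integers between $-j$ and $j$, so
\[
W(s)=s^{-h}\big(\tfrac12A_0-h/s\big)s^h
\]
has no negative powers of $s$ and is holomorphic at $s=0$. Writing
$C=s^hG$, we have $G'=WG$. Hence $G$ is holomorphic and invertible at
$s=0$, and
\[
Q_0=2\,G^{-1}(h/s+W)\,G.
\]
Since $h\ne0$, this has a pole of exactly first order. Theorem
\ref{main} is proved.\qed

\part{Charge Three}

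\section{The constraints for the trigonal curve}

Consider (\ref{trig}) with $\chi\ne0$ and the $\lambda_i$ distinct.
With $w=-\chi^{-1/3}\eta$ the curve is $w^3=\prod_i(\zeta-\lambda_i)$,
and a basis of its holomorphic differentials is
\[
d\bs u=(du_1,du_2,du_3,du_4)=
\Big(\frac{d\zeta}{w},\ \frac{d\zeta}{w^2},\
\frac{\zeta\,d\zeta}{w^2},\ \frac{\zeta^2d\zeta}{w^2}\Big).
\]
Since $\partial\mathcal P/\partial\eta=3\eta^2$, the condition of Lemma
\ref{hmr} reads
\begin{equation}\label{es}
\oint_{\mathfrak c}d\bs u=(6\chi^{1/3},0,0,0).
\end{equation}
Let $\rho=e^{2\pi i/3}$. The automorphism
$\mathcal R(\zeta,w)=(\zeta,\rho w)$ multiplies $du_1$ by $\rho^2$ and
the other three differentials by $\rho$.

The next statement refers to Matsumoto's symplectic homology basis
\cite{mat01}. All that we use of it is that
$\mathcal R\mathfrak b_i=H_{ii}\mathfrak a_i$, where
$H=\diag(1,1,1,-1)$. Let $\bs x$ be the vector of
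$\mathfrak a$-periods of $du_1$.

\begin{proposition}[Braden and Enolski, 2006]\label{general}
The cycle $\mathfrak c=\bs n\cdot\mathfrak a+\bs m\cdot\mathfrak b$
satisfies (\ref{es}) if and only if
\[
\bs x=\xi\,(H\bs n+\rho^2\bs m),\qquad\text{where}\quad
\xi\,(\bs n\cdot H\bs n-\bs m\cdot\bs n+\bs m\cdot H\bs m)=6\chi^{1/3}.
\]
\end{proposition}

\begin{proof}
For $k=2,3,4$ let $\bs y_k$ be the vector of $\mathfrak a$-periods of
$du_k$. The $\mathfrak b$-periods of $du_1$ and $du_k$ are
$\rho H\bs x$ and $\rho^2H\bs y_k$, so Riemann's bilinear relation
gives $\bs x^TH\bs y_k=0$. As $\bs x,\bs y_2,\bs y_3,\bs y_4$ are
linearly independent, the vectors $H$-orthogonal to all the $\bs y_k$
are the multiples of $\bs x$. With $\bs v=H\bs n+\rho^2\bs m$ we have
\[
\oint_{\mathfrak c}du_1=\bar{\bs v}^TH\bs x,\qquad
\oint_{\mathfrak c}du_k=\bs v^TH\bs y_k.
\]
So (\ref{es}) says that $\bs x=\xi\bs v$ with
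$\xi\,\bar{\bs v}^TH\bs v=6\chi^{1/3}$. Expanding
$\bar{\bs v}^TH\bs v$ gives the statement.
\end{proof}

The same symmetry explains why the flow is elliptic. For the curves
(\ref{sym}) this is \cite[Theorem 7.5]{be06}, obtained there by
Weierstrass reduction.

\begin{corollary}
Suppose that (\ref{trig}) satisfies the Ercolani--Sinha constraints and
that the denominator in (\ref{q0}) is not identically zero. Then the
right-hand side of (\ref{q0}) is an elliptic function of the second
kind in $z$, with periods $2$ and $2\rho$. That is, it is meromorphic
and is multiplied by a constant under each of these translations.
\end{corollary}

\begin{proof}
If $L^2$ is trivial then so is $\mathcal R^*L^2=L^{2\rho}$. By
(\ref{classL}) both $2\bs U$ and $2\rho\bs U$ lie in $\Lambda$. Under a
lattice translation the automorphy factors of the two theta functions
in (\ref{q0}) have a ratio independent of $z$.
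\end{proof}

\section{The symmetric curves}

We now take the curve (\ref{sym}), with $\chi^{1/3}$ real and non-zero.
Proposition \ref{general} will not be needed. Write
\[
w^3=\zeta^6+b\zeta^3-1=(\zeta^3-\alpha^3)(\zeta^3-\beta^3),\qquad
\alpha>0,\quad\beta=-1/\alpha.
\]
In this section $t$ denotes the parameter $\alpha^6/(1+\alpha^6)$. Then
$b=\alpha^{-3}-\alpha^3=(1-2t)/\sqrt{t(1-t)}$, and $t\mapsto b$ is a
bijection from $(0,1)$ to $\mathbb{R}$. We abbreviate
\[
F(t)={}_2F_1\big(\tfrac13,\tfrac23;1;t\big),\qquad
\kappa=\frac{\alpha}{(1+\alpha^6)^{1/3}},\qquad
c=\frac{2\pi}{3\sqrt3}.
\]
The curve has the further automorphism
$\sigma(\zeta,w)=(\rho\zeta,\rho w)$. It fixes $du_1$ and $du_3$, and
multiplies $du_2$ and $du_4$ by $\rho^2$ and $\rho$.

\subsection{The period integrals}
Let $\ell_\alpha$ and $\ell_\beta$ be the paths from $(0,-1)$ to
$(\alpha,0)$ and $(\beta,0)$ that lie over real intervals and have $w$
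real. On $\ell_\alpha$ substitute $\zeta^3=\alpha^3(1-y)$, so that
$w^3=-(1+\alpha^6)\,y\,(1-ty)$. For $j=1,2$ Euler's integral gives
\[
\int_{\ell_\alpha}\frac{\zeta^{j-1}d\zeta}{w^j}
=\frac{(-\kappa)^j}{3}\int_0^1y^{-j/3}(1-y)^{j/3-1}(1-ty)^{-j/3}\,dy
=c\,(-\kappa)^jF(t).
\]
Replacing $\alpha$ by $\beta$ changes $\kappa$ to $-\kappa$ and $t$ to
$1-t$. For integers $p,q$ define the chain
\[
\Gamma_{p,q}=(1+\sigma+\sigma^2)(p\,\ell_\alpha-q\,\ell_\beta).
\]
It is $\sigma$-invariant, so $du_2$ and $du_4$ integrate to zero over
it. Thus
\begin{equation}\label{periods}
\int_{\Gamma_{p,q}}d\bs u=3c\,\Big(-\kappa\,[pF(t)+qF(1-t)],\ 0,\
\kappa^2[pF(t)-qF(1-t)],\ 0\Big).
\end{equation}

\begin{lemma}\label{abel}
The vector (\ref{periods}) is the period vector of an integral cycle if
and only if $3$ divides $p+q$. Every integral cycle with period vector
$(r,0,r',0)$, where $r$ and $r'$ are real, arises in this way.
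\end{lemma}

\begin{proof}
Let $D_\alpha$, $D_\beta$ and $D_0$ be the $\sigma$-orbits of
$(\alpha,0)$, $(\beta,0)$ and $(0,-1)$, viewed as divisors. Then
\[
\Div(w/\zeta^2)=D_\alpha+D_\beta-2D_0,\qquad
\Div(1-\alpha^3/\zeta^3)=3(D_\alpha-D_0).
\]
The first equality gives
\[
\partial\Gamma_{p,q}=p(D_\alpha-D_0)-q(D_\beta-D_0)
\sim(p+q)(D_\alpha-D_0).
\]
The divisor $D_\alpha-D_0$ is not principal. For otherwise
$f^3=1-\alpha^3/\zeta^3$ for some meromorphic $f$, and
$\mathcal R^*f/f$ is constant. Evaluating at the fixed point
$(\beta,0)$ shows that the constant is $1$. Then $f$ is a rational
function of $\zeta$, which is impossible. So the class of
$D_\alpha-D_0$ has order exactly $3$, and the first assertion is Abel's
theorem.

The fundamental group of the $\zeta$-plane minus the branch points is
generated by loops that run radially from $0$ to a branch point, circle
it, and return. Hence every cycle is homologous to an integral
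combination of the paths $\sigma^i\mathcal R^k(1-\mathcal R)\ell$ with
$\ell=\ell_\alpha,\ell_\beta$. Since $\sigma$ fixes $du_1$ and $du_3$,
while $\mathcal R$ multiplies them by conjugate cube roots of unity,
their periods over the cycle are
\[
c\kappa\,[-uF(t)+vF(1-t)],\qquad
c\kappa^2[\bar uF(t)+\bar vF(1-t)],\qquad
u,v\in(1-\rho)\mathbb{Z}[\rho].
\]
If both periods are real, then so are $u$ and $v$. The real elements of
$(1-\rho)\mathbb{Z}[\rho]$ are the multiples of $3$. Taking $u=3p$ and
$v=-3q$ gives (\ref{periods}).
\end{proof}

\subsection{Solving the constraints}

\begin{theorem}[Braden and Enolski, 2006]\label{symthm}
Let $n_1,m_1$ be coprime integers with $(m_1+n_1)(m_1-2n_1)<0$. There
is a unique $t\in(0,1)$ such that
\begin{equation}\label{ratio}
\frac{F(t)}{F(1-t)}=\frac{2n_1-m_1}{m_1+n_1}.
\end{equation}
With $\alpha^6=t/(1-t)$, the curve (\ref{sym}) given by
\begin{equation}\label{bchi}
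b=\frac{1-2t}{\sqrt{t(1-t)}},\qquad
\chi^{1/3}=-(n_1+m_1)\,\frac{2\pi}{3\sqrt3}\,
\frac{\alpha}{(1+\alpha^6)^{1/3}}\,F(t)
\end{equation}
satisfies the Ercolani--Sinha constraints with a primitive cycle. Every
curve (\ref{sym}) that does so is of this form.
\end{theorem}

\begin{proof}
The pairs with $3\mid p+q$ are parametrized bijectively by
\[
p=n_1+m_1,\qquad q=2n_1-m_1,\qquad(n_1,m_1)\in\mathbb{Z}^2.
\]
A homology class is determined by its period vector. So Lemma
\ref{abel} identifies $\mathbb{Z}^2$ with the group of classes whose
period vector is $(r,0,r',0)$ with $r,r'$ real. If a non-zero multiple
of an integral class lies in this group, then so does the class.
Therefore the class attached to $(n_1,m_1)$ is primitive in
$H_1(\CC,\mathbb{Z})$ exactly when $n_1$ and $m_1$ are coprime.

Any solution of (\ref{es}) lies in this group, and by (\ref{periods})
the condition (\ref{es}) becomes
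\[
pF(t)=qF(1-t),\qquad\chi^{1/3}=-p\,c\,\kappa\,F(t).
\]
These are (\ref{ratio}) and (\ref{bchi}). Finally, $F$ has positive
Taylor coefficients and diverges logarithmically at $t=1$. So
$F(t)/F(1-t)$ increases from $0$ to $\infty$ on $(0,1)$. There is thus
a solution with $\chi\ne0$ exactly when $pq>0$, and it is unique.
\end{proof}

\subsection{Ramanujan's equation and the tetrahedral curve}
As observed in \cite{be06}, equation (\ref{ratio}) is a modular
equation of signature $3$. For $n_1=m_1=1$ it reads $F(1-t)=2F(t)$.
Ramanujan's equation of degree two, proved in \cite{bbg95}, then gives
$t^{1/3}+(1-t)^{1/3}=2^{1/3}$. Cubing yields $t(1-t)=1/54$, so that
$b^2=1/(t(1-t))-4=50$. Since $t<\frac12$, we recover the value
$b=5\sqrt2$ of the tetrahedral monopole.

\part{Closing Remarks}

\section{Conclusions}

In each half of the paper the saving comes from not introducing an
auxiliary object. Theorem \ref{main} needs no pole divisor, and so
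needs neither the prime form product identities of \cite[\S3.2]{be06}
nor the inversion theorem of \cite{bf08}. The signs in the formula are
those of the columns of an orthogonal matrix. Proposition
\ref{general} needs no formula for the period matrix. Theorem
\ref{symthm} needs no homology basis: it rests on one Euler integral
and one divisor class of order three.

Like the results it reproves, Part 2 concerns the Ercolani--Sinha
constraints only. A monopole curve must also satisfy the vanishing
condition in Theorem \ref{hitchin}. Braden and Enolski \cite{be10}
later showed that in the family (\ref{sym}) this leaves only
$b=\pm5\sqrt2$. We have not reproved that theorem, nor the explicit
symplectic reduction of the period matrix in \cite[Theorem 7.4]{be06}.

\appendix
\section{Theta Functions and the Szeg\H{o} Kernel}

We use $\theta(\bs w)=\sum_{\bs k\in\mathbb{Z}^g}
\exp(i\pi\bs k\cdot\tau\bs k+2\pi i\bs k\cdot\bs w)$. The sign of
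$\bs K$ is such that a divisor $D$ of degree $g-1$ is equivalent to an
effective divisor exactly when $\theta(\bs\phi(D)+\bs K)=0$. Then
$\bs\phi(K_\CC)\equiv-2\bs K$. For a half-period
$\bs e=\frac12\tilde{\bs p}+\frac12\tau\tilde{\bs q}$, the theta
function with characteristic $\bs e$ is
\begin{equation}\label{char}
\theta[\bs e](\bs w)=c_{\bs e}\,e^{i\pi\tilde{\bs q}\cdot\bs w}\,
\theta(\bs w+\bs e),
\end{equation}
where $c_{\bs e}$ is a non-zero constant. The bundle $N$ of degree
$g-1$ with $\bs\phi(N)+\bs K\equiv\bs e$ satisfies $N^2=K_\CC$. Its
sections are the half-differentials with characteristic $\bs e$.

The prime form $E(P,P')=\mathcal E(P,P')/\sqrt{dt(P)\,dt(P')}$ is
antisymmetric. We normalize it by $\mathcal E(P,P')\sim t(P)-t(P')$
near the diagonal, and fix a branch of $\sqrt{dt}$ at the end of the
chosen path to each $\infty_l$. The following facts are standard
\cite[Chapters I and II]{fay73}.

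\begin{itemize}
\item[(T1)] Functions of type $\bs w$ are the sections of the degree
zero line bundle whose image in the Jacobian is $-\bs w$.
\item[(T2)] $N$ has a non-zero holomorphic section of type $\bs w$ if
and only if $\theta[\bs e](\bs w)=0$.
\item[(T3)] If $\theta[\bs e](\bs w)\ne0$, the Szeg\H{o} kernel
\begin{equation}\label{szego}
S_{\bs w}(P,P')=
\frac{\theta[\bs e](\bs\phi(P)-\bs\phi(P')+\bs w)}
{\theta[\bs e](\bs w)\,E(P,P')}
\end{equation}
is, in the variable $P$, a meromorphic section of $N$ of type $\bs w$.
Its only pole is at $P'$, with polar part
$\sqrt{dt(P)\,dt(P')}/(t(P)-t(P'))$.
\end{itemize}

\end{document}
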